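\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\title{A Short Counting Proof of the Approximation Scheme\\for Hypergraph Unreliability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Zheng's theorem that the unreliability of a hypergraph has a fully polynomial randomized approximation scheme. As in the original theorem, the rank is arbitrary, each edge has its own rational failure probability, and the bounds on time and random bits hold on every execution.

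The algorithm adds edges one at a time, choosing each with probability proportional to the number of pairs of components that it leaves. The reciprocal of the probability of the resulting sequence gives an unbiased estimator. One degree count shows that this estimator never exceeds $\binom n2$ times its mean. The proof uses no continuous-time process, minimum-cut computation, or numerical approximation of logarithms and exponentials.
\end{abstract}

\section{Introduction}
When the edges of a hypergraph fail independently, the survivors may no longer connect its vertices. The probability of this event is the \emph{all-terminal unreliability}. It can be exponentially small, so simulating the failures does not estimate it with small relative error in polynomial time.

Karger~\cite{Kar99} obtained a fully polynomial randomized approximation scheme (FPRAS) for graphs by listing their near-minimum cuts. A hypergraph of large rank can have exponentially many such cuts~\cite{KK15}. Cen, Li, and Panigrahi~\cite{CLP24} nevertheless reached quasi-polynomial time for all ranks, and Zheng~\cite{Zhe26} recently gave an FPRAS.

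Zheng's proof changes the measure of a continuous-time contraction process with marked representatives. It then normalizes by a minimum cut, introduces an absorbing process, and controls the error of simulating that process on a time grid. Unequal probabilities also require a weighted minimum cut and approximations to logarithms and exponentials. We prove the same theorem from one counting inequality, without any of these steps. The only outside result that we use is the Chernoff bound.

\subsection{The statement and the input model}
A hypergraph $H=(V,E)$ is given by listing its $n$ vertices and its $m$ edges, each a subset of $V$. Repeated subsets count as different edges. For $A\subseteq E$, let $K(A)$ be the number of connected components of $(V,A)$, and call $A$ \emph{disconnected} if $K(A)\ge2$. Edge $e$ fails with probability $p_e$, independently of the others, and $u_H(\mathbf p)$ is the probability that the set of surviving edges is disconnected. We write $u_H(p)$ if every $p_e$ equals $p$. The input length includes the binary encodings of all rational parameters.

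\begin{theorem}[Zheng~\cite{Zhe26}]\label{thm:main}
There is a randomized algorithm that takes a hypergraph $H$ of any rank, rationals $p_e\in[0,1]$ for $e\in E$, and rationals $\varepsilon,\delta\in(0,1)$, and outputs a rational $\widehat u\in[0,1]$ with
\[
\PP\bigl[|\widehat u-u_H(\mathbf p)|\le\varepsilon u_H(\mathbf p)\bigr]\ge1-\delta.
\]
On every execution, the numbers of bit operations and of fair random bits are bounded by a polynomial in the input length, $1/\varepsilon$, and $\log(1/\delta)$.
\end{theorem}

Sections~\ref{sec:pairs}--\ref{sec:bits} establish the following special case, and Section~\ref{sec:unequal} reduces the general case to it.

\begin{theorem}\label{thm:common}
Theorem~\ref{thm:main} holds for inputs in which all edges have the same failure probability $p$.
\end{theorem}

\subsection{From component pairs to an algorithm}
\paragraph{Count disconnected sets by size.}
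For a common failure probability, the unreliability is a nonnegative combination of the numbers $a_j$ of disconnected $j$-edge sets. We estimate all the $a_j$ by growing one random disconnected set. Any rule that can reach every ordering of every such set gives unbiased estimates. The task is to find a rule under which they are never too large.

\paragraph{Weight an edge by the pairs it leaves.}
We give the edge $e$ weight $\binom{K(A+e)}2$, where $A$ is the current set. If $\lambda$ is the minimum cut, these weights add up to at most $m-|A|-\lambda$ times $\binom{K(A)}2$. The estimate of $a_j$ therefore telescopes to at most $\binom n2\binom{m-\lambda}j$. The sets avoiding one minimum cut already show that $a_j\ge\binom{m-\lambda}j$. Thus $\lambda$ cancels from the comparison, and the algorithm never needs to know it.

\paragraph{Make the probabilities equal.}
Replacing each edge by polynomially many parallel copies produces an instance with a common failure probability and almost the same unreliability.

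\subsection{Relation to earlier work}
The closest work is~\cite{Zhe26}, from which we take the goal of an unbiased estimator bounded by $\binom n2p^\lambda$. That paper builds on the proof in~\cite{CLP24} that $p^\lambda\le u_H(p)\le n^2p^\lambda$, which follows the survival of pairs of representatives. Our weight $\binom K2$ is the number of such pairs. Informally, our sampler is a discrete version of Zheng's in which the protected pair has been averaged out.

Estimating a count by the reciprocal probability of a random path is Knuth's method~\cite{Knu75}. Beichl, Cloteaux, and Sullivan~\cite{BCS10} and Harris and Sullivan~\cite{HS15} used sequential importance sampling of this kind to count connected subgraphs by size, without a general polynomial time bound.

The degree count in Lemma~\ref{lem:pairs} comes from the analysis of Karger's contraction algorithm~\cite{Kar93}. Contracting large hyperedges with reduced probability is an idea of Ghaffari, Karger, and Panigrahi~\cite{GKP17} and of Chandrasekaran, Xu, and Yu~\cite{CXY21}; the factor $1-d_e/K$ below is the dampening factor of the latter paper. Those works use it to find a minimum cut. The contribution here is to see that the same count bounds Knuth's estimator on every path, and that this suffices for the FPRAS.

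The parallel-edge construction is Karger's~\cite[Section 3.1]{Kar99}. Lemma~\ref{lem:stability}, which controls its error, is a one-sided form of~\cite[Lemma 9.1]{Zhe26}. We prove everything that we need from these sources.

\section{Cuts and the component-pair inequality}\label{sec:pairs}
If $n\le1$, the algorithm outputs $0$, so assume $n\ge2$. For $\varnothing\ne C\subsetneq V$, let $\partial C$ be the set of edges that meet both $C$ and $V\setminus C$. Let $\lambda\ge0$ be the least value of $|\partial C|$.

Let $a_j$ be the number of disconnected sets $A\subseteq E$ of size $j$. With the convention $0^0=1$,
\begin{equation}\label{eq:poly}
u_H(p)=\sum_{j=0}^m a_j(1-p)^jp^{m-j}.
\end{equation}
Every edge set disjoint from a fixed minimum cut is disconnected, so
\begin{equation}\label{eq:lower}
a_j\ge\binom{m-\lambda}{j}.
\end{equation}
Write $A+e$ for $A\cup\{e\}$, and define
\[
\varphi(A)=\binom{K(A)}2,\qquad
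S(A)=\sum_{e\in E\setminus A}\varphi(A+e),\qquad
N=\varphi(\varnothing)=\binom n2.
\]
The integer $\varphi(A)$ is positive exactly when $A$ is disconnected.

\begin{lemma}[Component-pair inequality]\label{lem:pairs}
Every disconnected set $A\subseteq E$ satisfies
\[
S(A)\le(m-\lambda-|A|)\,\varphi(A).
\]
\end{lemma}
\begin{proof}
Put $K=K(A)\ge2$. For $e\notin A$, let $d_e$ be the number of components $C$ of $(V,A)$ with $e\in\partial C$. We claim that
\begin{equation}\label{eq:oneedge}
\varphi(A+e)\le\Bigl(1-\frac{d_e}K\Bigr)\varphi(A).
\end{equation}
If $e$ meets at most one component, then $d_e=0$ and equality holds. Otherwise $e$ merges $d_e\ge2$ components into one, and
\[
\varphi(A+e)=\frac{(K-d_e+1)(K-d_e)}2\le\frac{(K-1)(K-d_e)}2=\Bigl(1-\frac{d_e}K\Bigr)\varphi(A).
\]
For each of the $K$ components $C$, the cut $\partial C$ has at least $\lambda$ edges, and none of them is in $A$. Hence $\sum_{e\notin A}d_e\ge K\lambda$. Summing~\eqref{eq:oneedge} over the $m-|A|$ edges outside $A$ proves the lemma.
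\end{proof}

\section{A sequential estimator}\label{sec:estimator}
\begin{definition}
The \emph{sampler} starts from $A_0=\varnothing$. For $j=1,\dots,m$, it halts if $S(A_{j-1})=0$. Otherwise it draws an edge $e_j\notin A_{j-1}$, taking $e$ with probability
\[
\frac{\varphi(A_{j-1}+e)}{S(A_{j-1})},
\]
and sets $A_j=A_{j-1}+e_j$. If it draws at least $j$ edges, put
\begin{equation}\label{eq:Xj}
X_j=\frac1{j!}\prod_{i=1}^j\frac{S(A_{i-1})}{\varphi(A_i)},
\end{equation}
and otherwise put $X_j=0$. In particular $X_0=1$. The sampler returns
\[
X=\sum_{j=0}^mX_j(1-p)^jp^{m-j}.
\]
\end{definition}

\begin{theorem}\label{thm:estimator}
For $0\le j\le m$, we have $\E X_j=a_j$ and $0\le X_j\le Na_j$. Consequently,
\[
\E X=u_H(p),\qquad0\le X\le Nu_H(p).
\]
\end{theorem}
\begin{proof}
Subsets of disconnected sets are disconnected. The possible values of $(e_1,\dots,e_j)$ are therefore exactly the $j!\,a_j$ orderings of the disconnected $j$-edge sets. If one of these orderings has probability $\pi$, then~\eqref{eq:Xj} says that $X_j=1/(j!\,\pi)$ when it occurs. Each ordering thus contributes $1/j!$ to the expectation, and $\E X_j=a_j$.

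For the upper bound, we may assume that at least $j$ edges are drawn. Shift the denominators in~\eqref{eq:Xj} by one place. Then $\varphi(A_j)\ge1$, Lemma~\ref{lem:pairs}, and~\eqref{eq:lower} give
\[
X_j=\frac{\varphi(A_0)}{j!\,\varphi(A_j)}\prod_{i=0}^{j-1}\frac{S(A_i)}{\varphi(A_i)}
\le\frac N{j!}\prod_{i=0}^{j-1}(m-\lambda-i)
=N\binom{m-\lambda}j\le Na_j.
\]
The claims about $X$ follow from~\eqref{eq:poly}.
\end{proof}

\section{Averaging and bit complexity}\label{sec:bits}
We use the Chernoff bound in the following form~\cite[Theorem 1.1]{DP09}. If $Y$ is a sum of independent $[0,1]$-valued random variables, $\mu=\E Y$, and $0<\varepsilon<1$, then $\PP[|Y-\mu|>\varepsilon\mu]\le2\exp(-\varepsilon^2\mu/3)$.

\begin{proof}[Proof of Theorem~\ref{thm:common}]
Let $\ell$ be the least integer with $2^{-\ell}\le\delta/4$, and set $T=3N\lceil1/\varepsilon\rceil^2\ell$. Run the sampler $T$ times independently, let $\overline X$ be the average of the results, and output $\widehat u=\min\{1,\overline X\}$.

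\emph{Accuracy.} Write $u=u_H(p)$, and suppose first that the draws have exactly the stated probabilities. If $u=0$, then $X=0$ always, by Theorem~\ref{thm:estimator}. Otherwise $X/(Nu)$ lies in $[0,1]$ and has mean $1/N$, so
\[
\PP\bigl[|\overline X-u|>\varepsilon u\bigr]\le2\exp\Bigl(-\frac{\varepsilon^2T}{3N}\Bigr)\le2\exp(-\ell)\le\frac\delta2.
\]
Since $u\le1$, the output is at least as close to $u$ as $\overline X$ is.

\emph{Random bits.} The weights in a draw are integers with some total $s\le mN$, so a uniform residue modulo $s$ determines an exact draw. Use instead a uniform $b$-bit integer reduced modulo $s$. Each residue then has probability within $2^{-b}$ of $1/s$, so the total variation error is at most $mN2^{-b}$. There are at most $Tm$ draws. Coupling them one after another, the two versions of the algorithm differ with probability at most $Tm^2N2^{-b}$. Take the least $b\ge1$ that makes this at most $2^{-\ell}\le\delta/4$. The total failure probability is then below $\delta$, and at most $Tmb$ random bits are used.

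\emph{Time.} Each step of the sampler counts the components of at most $m$ subhypergraphs. Each $X_j$ is a ratio of integers that are at most $(mN)^j$. Hence $T\overline X$ is a sum of $T(m+1)$ rationals of polynomial length, and it can be computed exactly in polynomial time. These bounds hold for every string of random bits.
\end{proof}

\section{Unequal failure probabilities}\label{sec:unequal}
Lowering each failure probability by a factor close to $1$ has a small relative effect on the unreliability.

\begin{lemma}\label{lem:stability}
If $0<\theta<1$ and $\theta p_e\le q_e\le p_e$ for every edge $e$, then
\[
\theta^mu_H(\mathbf p)\le u_H(\mathbf q)\le u_H(\mathbf p).
\]
\end{lemma}
\begin{proof}
We have $q_e\ge\theta p_e$ and $1-q_e\ge\theta(1-p_e)$. Every pattern of failures is therefore at least $\theta^m$ times as likely under $\mathbf q$ as under $\mathbf p$, which gives the lower bound. For the upper bound, couple the two experiments so that each edge failing under $\mathbf q$ also fails under $\mathbf p$.
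\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Contract every edge with $p_e=0$, identifying its vertices and removing it from the list. This leaves the unreliability unchanged, so we may assume that every $p_e$ is positive. Put
\[
M=2(m+1)\lceil1/\varepsilon\rceil,\qquad\theta=1-1/M,
\]
and let $k_e$ be the least integer $k\ge0$ with $\theta^k\le p_e$. Then $q_e=\theta^{k_e}$ satisfies $\theta p_e\le q_e\le p_e$. If the denominator of $p_e$ has $b_e$ bits, then $p_e\ge2^{-b_e}$. Since $\theta^M\le1/2$, it follows that $k_e\le Mb_e$, and repeated multiplication finds $k_e$ in polynomial time.

Form $H'$ by replacing each edge $e$ with $k_e$ parallel copies, all with failure probability $\theta$. Its size is polynomial in the input length and $1/\varepsilon$. No copy of $e$ survives with probability $q_e$, independently for different $e$, so $u_{H'}(\theta)=u_H(\mathbf q)$. As $\theta^m\ge1-m/M\ge1-\varepsilon/2$, Lemma~\ref{lem:stability} gives
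\[
(1-\varepsilon/2)\,u_H(\mathbf p)\le u_{H'}(\theta)\le u_H(\mathbf p).
\]
Apply Theorem~\ref{thm:common} to $H'$ and $\theta$ with parameters $\varepsilon/2$ and $\delta$. With probability at least $1-\delta$, its output lies between $(1-\varepsilon/2)^2u_H(\mathbf p)\ge(1-\varepsilon)u_H(\mathbf p)$ and $(1+\varepsilon/2)u_H(\mathbf p)$. The bounds on time and random bits carry over from Theorem~\ref{thm:common}.
\end{proof}

\section{Further directions}
Averaging $X_j$ in place of $X$ in Section~\ref{sec:bits}, and omitting the truncation at $1$, gives an FPRAS for each coefficient $a_j$. The sampler does not depend on $p$, so one collection of runs estimates the whole unreliability polynomial.

For a common failure probability, the algorithm makes $O(n^2m\varepsilon^{-2}\log(2/\delta))$ draws. For unequal probabilities, the parallel copies enlarge the instance by a polynomial factor, which we have not tried to reduce. It would be useful to have an equally simple sampler that treats unequal probabilities directly.

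\end{document}
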